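# Standard errors for multiple-chain importance sampling under second moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roy, Tan and Flegal proved that batch means gives strongly consistent standard errors for importance sampling from several Markov chains. They assumed polynomial ergodicity and $4+\delta$ moments. We prove this for square-integrable functions, assuming only a finite asymptotic variance for reversible chains and the Maxwell–Woodroofe condition for other chains. The batch size may be data dependent, may diverge arbitrarily slowly, and may be as large as $o(n/\log\log n)$. Both the reversible condition and the batch-size threshold are sharp. The results are new even for one chain. In particular, for every reversible Harris ergodic chain, every square-integrable function and every $\gamma\in(0,1)$, batch means with batch size $\lfloor n^\gamma\rfloor$ converges almost surely to the asymptotic variance, finite or infinite.

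## 1. Setting and previous results

Let $(X_t)_{t\ge0}$ be a positive Harris chain on a countably generated space, with kernel $P$, invariant law $\pi$ and any initial law. Write $\|\cdot\|$ for the $L^2$ norm. For $g\in L^2(\pi)$ put
$$S_n(g)=\sum_{t=1}^n\big(g(X_t)-\pi g\big),\qquad \sigma^2(g)=\lim_n n^{-1}E_\pi S_n(g)^2,$$
when the limit exists. For a batch size $b$, let $a=\lfloor n/b\rfloor$, let $Y_i=\sum_{(i-1)b<t\le ib}g(X_t)$, and let $\bar Y$ be the mean of $Y_1,\dots,Y_a$. The batch means estimator is
$$\mathrm{BM}_{n,b}(g)=\frac1{(a-1)b}\sum_{i=1}^a(Y_i-\bar Y)^2 .$$
For vector-valued $g$, squares are replaced by outer products.

**Importance sampling.** Roy, Tan and Flegal [14] prove central limit theorems (CLTs) for the estimators described in Section 2.2. They assume $2+\delta$ moments and polynomial ergodicity of order $m>1+2/\delta$. For strongly consistent standard errors they assume $4+\delta$ moments and $b_n=\lfloor n^\gamma\rfloor$. Their statement allows all $\gamma\in(0,1)$. However, the proof invokes [15], whose theorem requires $\gamma>1-2\lambda$ for an unspecified $\lambda>0$.

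**Batch means.** The strongest results I know follow Damerdji [6]. They use a strong invariance principle with error $\kappa(n)$, and require $\kappa(n)^2\log n/b_n\to0$ and $\sum_n(b_n/n)^c<\infty$ for some $c$.

- Vats, Flegal and Jones [15] need $2+\delta$ moments, polynomial order $m>1+2/\delta$, and $\gamma>1-2\lambda$.
- Banerjee and Vats [2] obtain $\gamma>\max(2/p,1/2)$. They assume more than $p>2$ moments, and geometric ergodicity or a sufficiently high polynomial order.
- The approximation of Pengel, Yang and Zhou [13] gives $\gamma>2/p$ under more than $p>2$ moments, geometric drift and a one-step minorization.

For lag-window estimators, Atchadé [1] proves strong consistency by martingale methods, under geometric ergodicity and more than two moments.

**The CLT.** Much less is needed for the CLT itself. Put $\bar P_n=n^{-1}\sum_{i=0}^{n-1}P^i$. Call $g\in L^2(\pi)$ **admissible** if one of the following holds:

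- **(R)** $P$ is reversible and $\sigma^2(g)<\infty$;
- **(MW)** $\sum_n n^{-1/2}\|\bar P_n(g-\pi g)\|<\infty$.

In either case $\sigma^2(g)$ exists and is finite, and $S_n(g)/\sqrt n\Rightarrow N(0,\sigma^2(g))$ for the stationary chain. These are the theorems of Kipnis and Varadhan [8] and Maxwell and Woodroofe [10]. In particular (MW) implies (R) for reversible chains, and the admissible functions form a vector space.

For reversible $P$ one always has $\sigma^2(g)=\int\frac{1+x}{1-x}\rho(dx)\in[0,\infty]$, where $\rho$ is the spectral measure of $g-\pi g$. Brown, Rosenthal and Zhou [4] recently proved that, for reversible aperiodic chains and $g\in L^2$, (R) is also necessary for the $\sqrt n$-CLT.

The CLT hypotheses of [14] imply (MW). Indeed, suppose $\int\|P^t(x,\cdot)-\pi\|_{TV}\,\pi(dx)=O(t^{-m})$. Then $P^t-\pi$ has norm $O(t^{-m/2})$ from $L^\infty$ to $L^2$, and norm at most $1$ on $L^2$. By interpolation,
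$$\|P^tg-\pi g\|=O\big(t^{-m\delta/(4+2\delta)}\big)\quad\text{for }g\in L^{2+\delta}.$$
So (MW) holds if $m>1+2/\delta$. It also holds if $g$ is bounded and $m>1$.

## 2. New results

### 2.1 One chain

Consider deterministic real sequences $\beta_n\ge1$ such that
$$\beta_n\uparrow\infty,\qquad n/\beta_n\text{ is nondecreasing},\qquad \beta_n\log\log n/n\to0. \tag{B}$$

**Theorem 1.** Let $g$ be admissible and let $\beta$ satisfy (B). For every initial law and every $K\ge1$,
$$\max_{\beta_n/K\le b\le K\beta_n}\big|\mathrm{BM}_{n,b}(g)-\sigma^2(g)\big|\longrightarrow0\quad\text{a.s.}$$

By polarization, the same holds for vectors of admissible functions. Call a possibly random batch size $b_n$ **regular** if $b_n/\beta_n$ is a.s. bounded away from $0$ and $\infty$ for some $\beta$ satisfying (B). Theorem 1 covers all regular batch sizes, including $\lfloor n^\gamma\rfloor$ for every $\gamma\in(0,1)$.

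**Theorem 2 (sharpness).**

(a) Let $P$ be reversible and aperiodic, and let $g\in L^2(\pi)$ have $\sigma^2(g)=\infty$. If $b_n\to\infty$ and $b_n=O(n/\log n)$ a.s., then $\mathrm{BM}_{n,b_n}(g)\to\infty$ a.s. For any deterministic $b_n\to\infty$ with $b_n=o(n)$, the divergence holds in probability.

(b) Let the $X_t$ be i.i.d. $N(0,1)$ and $g(x)=x$. Suppose $\beta$ satisfies the first two conditions in (B), and $\beta_n\le n/2$ eventually. Then $\mathrm{BM}_{n,\lfloor\beta_n\rfloor}(g)\to1$ a.s. if and only if $\beta_n\log\log n/n\to0$.

Theorems 1 and 2(a) together give the last sentence of the abstract.

### 2.2 Several chains

Let $\pi_l=\nu_l/m_l$, $1\le l\le k$, be densities with known $\nu_l$ and unknown normalizing constants $m_l$. Let $\pi_*=\nu/m_*$ be a target density that vanishes wherever $\sum_l\nu_l$ does. We work on $\{\sum_l\nu_l>0\}$. For identifiability, assume that the graph joining $l$ and $r$ when $\{\nu_l\nu_r>0\}$ has positive measure is connected. We estimate
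$$d=(m_l/m_1)_{l=2}^k,\qquad \theta=m_*/m_1,\qquad \eta=\pi_*f\quad(f\in L^1(\pi_*)).$$

In each of two stages we run, for each $l$, a positive Harris chain on $\{\nu_l>0\}$ with invariant density $\pi_l$. All chains are independent, and their initial laws are arbitrary. Stage 1 has lengths $N_l$ and empirical measures $\tilde{\mathbb P}_l$. Stage 2 has lengths $n_l$ and empirical measures $\mathbb P_l$. The lengths are deterministic. With $N=\sum N_l$ and $n=\sum n_l\to\infty$, assume
$$N_l/N\to \tilde s_l>0,\qquad n_l/n\to s_l>0,\qquad n/N\to q\in[0,\infty).$$
Fix probability vectors $\alpha,\omega$ with positive entries. A subscript $l$ on $\sigma^2$ or BM indicates the chain, and a tilde indicates stage 1.

**Stage 1** is the weighted form of Geyer's reverse logistic regression [7, 14]. Put $p_r(x,\zeta)=\nu_r(x)e^{\zeta_r}/\sum_s\nu_s(x)e^{\zeta_s}$. Let $\hat\zeta$ maximize
$$\ell(\zeta)=\sum_l\alpha_l\tilde{\mathbb P}_l\log p_l(\cdot,\zeta)$$
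over $\mathbf 1^\perp$. Set $\hat d=G(\hat\zeta)$, where $G(\zeta)_r=e^{\zeta_1-\zeta_r}\alpha_r/\alpha_1$ for $r\ge2$.

Let $\zeta^0\in\mathbf 1^\perp$ have coordinates $\log(\alpha_r/m_r)+\text{const}$, and put $p^0=p(\cdot,\zeta^0)$. With $\dagger$ denoting the Moore–Penrose inverse, define
$$H=\sum_l\alpha_l\pi_l\big(\operatorname{diag}p^0-p^0p^{0\top}\big),\qquad J=G'(\zeta^0)H^\dagger,\qquad V=J\Big[\sum_l\frac{\alpha_l^2}{\tilde s_l}\tilde\sigma_l^2(p^0)\Big]J^\top .$$
Obtain $\hat H,\hat J,\hat V$ by replacing $\zeta^0,\pi_l,\tilde s_l,\tilde\sigma^2_l$ with $\hat\zeta,\tilde{\mathbb P}_l,N_l/N,\widetilde{\mathrm{BM}}_l$.

**Stage 2.** For $z=(z_2,\dots,z_k)$ and $z_1=1$, put $u_z=\nu/\sum_s(\omega_s\nu_s/z_s)$. With $\mathbb A=\sum_l\omega_l\mathbb P_l$, the estimators are
$$\hat\theta=\mathbb Au_{\hat d},\qquad \hat\eta=\mathbb A(fu_{\hat d})/\hat\theta .$$
To treat both at once, let $(\Delta,\varphi,\hat\varphi)$ be either
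$$(\hat\theta-\theta,\ 1,\ 1)\qquad\text{or}\qquad\big(\hat\eta-\eta,\ (f-\eta)/\theta,\ (f-\hat\eta)/\hat\theta\big).$$
With gradients taken in $z$, put $c=\sum_l\omega_l\pi_l(\varphi\nabla u_d)$ and $\hat c=\mathbb A(\hat\varphi\nabla u_{\hat d})$. Define
$$\tau^2=q\,c^\top Vc+\sum_l\frac{\omega_l^2}{s_l}\sigma_l^2(\varphi u_d),\qquad
\hat\tau^2=\frac nN\hat c^\top\hat V\hat c+\sum_l\frac{n\omega_l^2}{n_l}\mathrm{BM}_l(\hat\varphi u_{\hat d}).$$
These are the estimators of [14], with sample-size ratios in place of their limits.

**Theorem 3.** Suppose every chain uses a regular batch size, and every coordinate of $p^0$ is admissible for every stage 1 chain.

(a) $\sqrt N(\hat d-d)\Rightarrow N(0,V)$, and $\hat V\to V$ a.s.

(b) Suppose also that, for each $l$, $u_d\in L^2(\pi_l)$ and $\varphi u_d$ is admissible for stage 2 chain $l$. Then $\sqrt n\Delta\Rightarrow N(0,\tau^2)$, and $\hat\tau^2\to\tau^2$ a.s.

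(c) Keep the assumptions of (b), but let stage 2 reuse the stage 1 samples. Put
$$\psi_l=\omega_l\varphi u_d-\alpha_lc^\top Jp^0,\qquad \hat\psi_l=\omega_l\hat\varphi u_{\hat d}-\alpha_l\hat c^\top\hat Jp(\cdot,\hat\zeta).$$
Then $\sqrt n\Delta\Rightarrow N\big(0,\sum_l\sigma_l^2(\psi_l)/s_l\big)$, and $\sum_l(n/n_l)\mathrm{BM}_l(\hat\psi_l)$ converges a.s. to this variance.

Parts (a) and (b) strengthen the CLTs and variance-estimation results in Theorems 1–3 of [14]. For reversible chains they need no rate of ergodicity and no moment beyond the second. For nonreversible chains, I do not claim that (MW) is necessary.

The proof of Theorem 1 uses no strong invariance principle. It combines a new maximal inequality with convergence on a dense class. Cuny [5] used this general strategy for the law of the iterated logarithm under (MW).

## 3. A maximal inequality

For a real sequence $\xi$ and an integer interval $I$, write $\xi(I)=\sum_{t\in I}\xi_t$. Let $\xi^\sharp(I)$ be the maximum of $|\xi(I')|$ over subintervals $I'\subset I$.

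A *scheme* is a sequence of powers of two $1\le B_j\le2^j$, $j\ge0$, such that $A_j:=2^j/B_j\ge\log(j+1)$. Let $\mathcal P_j$ be the partition of $(0,2^j]$ into $A_j$ blocks of length $B_j$. Define
$$\mathcal M(\xi)=\sup_j\Big(2^{-j}\sum_{I\in\mathcal P_j}\xi^\sharp(I)^2\Big)^{1/2}.$$
This functional is homogeneous and countably subadditive. In this section $C$ denotes absolute constants.

The first lemma controls clustering in an integrable stationary sequence. It uses Loynes's stationary queue [9].

**Lemma 4.** Let $w_t\ge0$ be stationary and ergodic with mean $\mu<1$. Put
$$e(I)=(w(I)-|I|)_+,\qquad \Xi=\sum_j4^{-j}\sum_{I\in\mathcal P_j}e(I)^2 .$$
Then $E(\Xi\wedge1)\le7\mu$.

*Proof.* Extend $w$ to $\mathbb Z$. Let $W$ be a process with increments $W_t-W_{t-1}=w_t-1$, and put $Q_t=W_t-\min_{s\le t}W_s$. Then $Q$ is stationary. Since $W_t\to\mp\infty$ as $t\to\pm\infty$, the zeros of $Q$ are unbounded in both directions. The maximal ergodic inequality gives $\Pr(Q_0>0)\le\mu$.

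Consecutive zeros $z<z'$ define a cycle $(z,z']$, and $w((z,z'])\le z'-z$. Let $L_z=z'-z$ if $z$ starts a cycle of length at least two, and let $L_z=0$ otherwise. By stationarity,
$$EL_0=\sum_{i\ge0}\Pr(L_{-i}>i)=\Pr(1\text{ lies in a cycle of length}\ge2)\le2\Pr(Q_0>0)\le2\mu .$$

Suppose $I=(s,t]$ has $e(I)>0$. Then $Q_t>0$, so $t$ lies in a cycle $(z,z']$ of length at least two. Moreover $e(I)\le w(I\cap(z,z'])$. This is clear if $z\le s$, and it follows from $W_z\le W_s$ if $z>s$. Hence, on $\{Q_0=0\}$,
$$\Xi\le\sum_j4^{-j}\sum_{0\le z<2^j}L_z^2\le\frac43\sum_{z\ge0}\frac{L_z^2}{(z+1)^2}.$$
For integers $L\ge0$ we have $\sum_{i\ge1}\min(L^2/i^2,1)\le2L$. Therefore $E(\Xi\wedge1)\le\mu+\frac83EL_0\le7\mu$. ∎

Let the chain be stationary, and let $D_t=D(X_{t-1},X_t)\in L^2$. Call $D$ a *forward* martingale difference if $E[D_t\mid X_i,\,i<t]=0$, and a *backward* one if $E[D_t\mid X_i,\,i\ge t]=0$.

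**Proposition 5.** In either case, $E\mathcal M(D)\le C\|D_1\|$ for every scheme.

*Proof.* Let $E_t$ be the conditional expectation in the relevant definition. On any finite interval, reveal the indices in increasing order in the forward case and in decreasing order in the backward case. The words "before" and "after" refer to this order.

Put $v=\|D_1\|$. It suffices to prove
$$\Pr(\mathcal M(D)>20)\le Cv^{3/2}. \tag{1}$$
Indeed, scaling then gives $\Pr(\mathcal M(D)>20x)\le C(v/x)^{3/2}$ for all $x>0$, and integration gives the proposition. In proving (1) we may assume $v^2\le1/10$.

*Step 1: truncation.* Let $y_t=D_t1_{\{D_t^2\le t\}}-E_t[D_t1_{\{D_t^2\le t\}}]$. Then $\mathcal M(D-y)\le\sum_tt^{-1/2}|D_t-y_t|$. The mean of this sum is at most
$$2E\Big[|D_1|\sum_{1\le t<D_1^2}t^{-1/2}\Big]\le4v^2 .$$
So $\mathcal M(D-y)\le1$ outside an event of probability at most $4v^2$.

We have $y_t^2\le4t$ and $Ey_t^2\le v^2$. Put $w_t=y_t^2+E_ty_t^2$, and define $e(I)$ and $\Xi$ from $w$ as in Lemma 4. The stationary ergodic sequence $2D_t^2+3E_tD_t^2$ dominates $w$ and has mean $5v^2$. Thus $E(\Xi\wedge1)\le35v^2$. By this bound and the maximal ergodic inequality, the event
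$$\Omega_0=\{\Xi\le1\}\cap\{w((0,2^j])\le2^j\text{ for all }j\}$$
has probability at least $1-40v^2$.

*Step 2: splitting the blocks.* In $I\in\mathcal P_j$, take the first revealed index at which the running sum of $w$ within $I$ exceeds $B_j$. Let $I'$ and $I''$ be the intervals strictly before and strictly after this index. If there is no such index, put $I'=I$ and $I''=\emptyset$. Membership in $I''$ is predictable. We have $w(I')\le B_j$, $w(I'')\le e(I)$, and
$$y^\sharp(I)^2\le3\big(y^\sharp(I')^2+w(I)+y^\sharp(I'')^2\big). \tag{2}$$

*Step 3: the parts $I'$.* The inequality $e^{x-x^2/2}\le1+x+x^2/2$ holds for all real $x$. As in Bercu and Touati [3], it gives $E_t\exp(\lambda y_t-\lambda^2w_t/2)\le1$. Condition on everything revealed before $I$. The supermartingale maximal inequality yields
$$\Pr\big(y^\sharp(I')^2>xB_j\big)\le2e^{-x/8},\qquad\text{so}\qquad E\exp\frac{y^\sharp(I')^2}{16B_j}\le3 .$$
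Iterating over the blocks,
$$\Pr\Big(\sum_{I\in\mathcal P_j}y^\sharp(I')^2>100\cdot2^j\Big)\le3^{A_j}e^{-100A_j/16}\le(j+1)^{-4}.$$
Doob's inequality gives $Ey^\sharp(I)^2\le16B_jv^2$, so this probability is also at most $v^2$. Since $\sum_j\min((j+1)^{-4},v^2)\le Cv^{3/2}$, outside an event of probability at most $Cv^{3/2}$ we have
$$\sum_{I\in\mathcal P_j}y^\sharp(I')^2\le100\cdot2^j\quad\text{for all }j. \tag{3}$$

*Step 4: the parts $I''$.* Fix $j_*$ and reveal $(0,2^{j_*}]$. Follow the vector whose coordinates, indexed by $j\le j_*$ and $I\in\mathcal P_j$, are
$$2^{-j}\sum_{t\in I'',\ t\text{ revealed}}y_t^2 .$$
Revealing $t$ changes this vector by at most $(\sum_{j:2^j\ge t}16t^24^{-j})^{1/2}<5$ in Euclidean norm.

Let $z_t=y_t$ up to and including the step at which the norm first exceeds $1$, and let $z_t=0$ afterwards. Then $z$ is a martingale difference sequence in the order of revelation, and $z=y$ on $\{\Xi\le1\}$. With $R_I=\sum_{t\in I''}z_t^2$,
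$$\sum_{j\le j_*}4^{-j}\sum_{I\in\mathcal P_j}R_I^2\le\Xi\wedge36 .$$

Put $U_I=z^\sharp(I'')^2-16R_I$. By Doob's inequality, its conditional mean given everything before $I$ is nonpositive. By the Burkholder–Davis–Gundy inequality, $EU_I^2\le CER_I^2$. For fixed $j$, subtracting the conditional means increases the $U_I$ and makes them orthogonal. Chebyshev's inequality therefore gives
$$\sum_{j\le j_*}\Pr\Big(\sum_{I\in\mathcal P_j}U_I>2^j\Big)\le CE(\Xi\wedge36)\le Cv^2 .$$
On $\Omega_0$ we have $z=y$ and $\sum_{I\in\mathcal P_j}R_I\le2^j$. Letting $j_*\to\infty$ gives
$$\Pr\Big(\Omega_0\cap\Big\{\sum_{I\in\mathcal P_j}y^\sharp(I'')^2>17\cdot2^j\text{ for some }j\Big\}\Big)\le Cv^2. \tag{4}$$

By (2)–(4), $\mathcal M(y)^2\le3(100+1+17)<19^2$ outside an event of probability at most $Cv^{3/2}$. With Step 1, this proves (1). ∎

## 4. Proof of Theorem 1

Assume $\pi g=0$. Until the last step, assume the chain is stationary. We identify $g$ with the sequence $(g(X_t))_{t\ge1}$.

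Fix $K$, and let $\mathcal W_n$ be the set of integers in $[\beta_n/K,K\beta_n]$. Define the seminorm
$$T_{n,b}(\xi)=\Big(\frac1n\sum_{i\le n/b}\xi\big(((i-1)b,ib]\big)^2\Big)^{1/2}.$$
By (B), if $2^{j-1}<n\le2^j$ then
$$\mathcal W_n\subset[\beta_{2^j}/(2K),\,K\beta_{2^j}]. \tag{5}$$

**Lemma 6.** If $D$ is a bounded forward martingale difference, then $\max_{b\in\mathcal W_n}|T_{n,b}(D)-\|D_1\||\to0$ a.s.

*Proof.* Assume $|D|\le1$ and fix $\epsilon\in(0,1)$. For given $j$, write $\beta=\beta_{2^j}$ and $A=2^j/\beta$. By (B), $A/\log j\to\infty$.

Take a grid of spacing $\lfloor\beta/A^2\rfloor+1$ in the interval in (5), starting from its least integer. The grid has at most $KA^2+1$ points. Every integer $b$ in the interval has a grid point $b'$ with $0\le b-b'\le\beta/A^2$.

For every grid point $b'$ and every $0\le i\le2^j/b'$, consider the bounds
$$\max_{0\le r\le2K\beta/A}\big|D((ib',ib'+r])\big|\le\epsilon\sqrt\beta, \tag{6}$$
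$$\Big|\sum_{r=1}^iD\big(((r-1)b',rb']\big)^2-\sum_{t\le ib'}D_t^2\Big|\le\epsilon2^j. \tag{7}$$
By Azuma's maximal inequality, each bound (6) fails with probability at most $2e^{-\epsilon^2A/(4K)}$.

The expression in (7) is a sum of martingale differences $Z_r$, one per batch. Azuma's inequality bounds the conditional mean of $e^{|Z_r|/(4b')}$ by an absolute constant. Hence the conditional mean of $e^{\lambda Z_r/b'}$ is at most $e^{C\lambda^2}$ for $|\lambda|\le1/8$. So each bound (7) fails with probability at most $2e^{-c\epsilon^2A/K}$, with $c>0$ absolute.

There are $O(A^3)$ bounds in all, so the total failure probability is summable in $j$. Thus (6) and (7) hold a.s. for all large $j$.

Now let $2^{j-1}<n\le2^j$, $b\in\mathcal W_n$ and $a=\lfloor n/b\rfloor\le2KA$. For $i\le a$ we have $0\le ib-ib'\le2K\beta/A$. By (6), replacing $b$ by $b'$ changes each of the first $a$ batch sums by at most $2\epsilon\sqrt\beta$. It therefore changes their Euclidean norm, divided by $\sqrt n$, by at most $4\epsilon\sqrt K$.

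Also $ab'/n\to1$ uniformly. By (7) and the ergodic theorem, the squared normalized norm for $b'$ is within $2\epsilon+o(1)$ of $ED_1^2$. Let $\epsilon\downarrow0$. ∎

On the centered admissible functions define a norm by
$$\|g\|_*=\begin{cases}(\sigma^2(g)+\|g\|^2)^{1/2}&\text{if }P\text{ is reversible},\\[2pt] \sum_{r\ge0}2^{r/2}\|\bar P_{2^r}g\|&\text{otherwise.}\end{cases}$$
The series is finite under (MW). This is because $v_n=n\|\bar P_ng\|$ is subadditive, and for nonnegative subadditive sequences $\sum n^{-3/2}v_n<\infty$ implies $\sum2^{-r/2}v_{2^r}<\infty$ [12, Lemma 2.7].

**Lemma 7.** For every scheme, $E\mathcal M(g)+\sigma(g)\le C\|g\|_*$. The functions $(I-P)h$ with $h$ bounded are dense for $\|\cdot\|_*$.

*Proof.* Put $\mathcal N(h)=\sup_n(n^{-1}\sum_{t=1}^nh(X_t)^2)^{1/2}$. The maximal ergodic inequality gives $E\mathcal N(h)\le2\|h\|$. For $h\in L^2$, let $D^h_t=h(X_t)-Ph(X_{t-1})$. Then
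$$(I-P)h(X_t)=D_t^h+Ph(X_{t-1})-Ph(X_t),\qquad \|D_1^h\|^2=\|h\|^2-\|Ph\|^2. \tag{8}$$

*Reversible case.* We use the forward–backward martingale decomposition (see [16]). By spectral calculus, define
$$h_\epsilon=1_{[-1,1-\epsilon]}(P)(I-P)^{-1}g. \tag{9}$$
By (8) and (R), $D^{h_\epsilon}$ converges in $L^2$ as $\epsilon\downarrow0$ to a forward martingale difference $D$ with $\|D_1\|=\sigma(g)$. By reversibility, $D_t^*=D(X_t,X_{t-1})$ is a backward martingale difference with the same norm. Passing to the limit in the corresponding identity for $h_\epsilon$ gives
$$D_t+D_t^*=g(X_{t-1})+g(X_t).$$
Consequently $g^\sharp(I)\le\frac12D^\sharp(I)+\frac12(D^*)^\sharp(I)+\max_{t\in I}|g(X_t)|$. Thus $\mathcal M(g)\le\frac12\mathcal M(D)+\frac12\mathcal M(D^*)+\mathcal N(g)$, and Proposition 5 gives the bound.

*Case (MW).* For $L=2^r$, put $g_r=(\bar P_L-\bar P_{2L})g$ and $v=\|\bar P_Lg\|$. Then
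$$g_r=\tfrac12(I-P^L)\bar P_Lg=(I-P)h_r,\qquad h_r=\tfrac L2\bar P_L^2g .$$
So $\|g_r\|\le v$, $\|h_r\|\le Lv/2$, and $\|D_1^{h_r}\|^2\le2\|h_r\|\|g_r\|\le Lv^2$. Also $g=\sum_rg_r$, both in $L^2$ and a.e.

For every interval $I$,
$$g_r^\sharp(I)\le(D^{h_r})^\sharp(I)+2\Big(L\sum_{t\in I}g_r(X_t)^2\Big)^{1/2}+2\Big(\frac1L\sum_{t\in I}(Ph_r)(X_t)^2\Big)^{1/2}. \tag{10}$$
For a subinterval of length at most $2L$, this is Cauchy–Schwarz. In a longer subinterval, choose an index minimizing $|Ph_r(X_t)|$ among its first $L$ indices, and another among its last $L$. Use (8) between the two chosen indices and Cauchy–Schwarz on the two end pieces. This proves (10).

By (10) and Proposition 5,
$$E\mathcal M(g_r)\le E\big[\mathcal M(D^{h_r})+2L^{1/2}\mathcal N(g_r)+2L^{-1/2}\mathcal N(Ph_r)\big]\le C\sqrt L\,v .$$
Doob's inequality and (10) with $I=(0,n]$ give $\|S_n(g_r)\|\le C\sqrt{nL}\,v$. Summing both estimates over $r$ proves the bound.

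*Density.* We have $g-\bar P_ng\in(I-P)L^2$. Also $\|\bar P_ng\|_*\to0$. In the reversible case this is dominated convergence in the spectral integral. In the other case it follows from the mean ergodic theorem and dominated convergence of the series. Finally, $\|(I-P)h\|_*\le C\|h\|$ in both cases, and bounded functions are dense in $L^2$. ∎

**The stationary case.** For large $j$, let $B_j$ be the largest power of two not exceeding $\beta_{2^j}$. For the remaining $j$, let $B_j=1$. By (B) this is a scheme. Let $2^{j-1}<n\le2^j$ with $j$ large, and let $b\in\mathcal W_n$. By (5), each batch meets at most $2K+2$ blocks of $\mathcal P_j$, and each block meets at most $2K+2$ batches. Cauchy–Schwarz gives
$$T_{n,b}(\xi)\le\sqrt2\,(2K+2)\,\mathcal M(\xi).$$

Put $\Lambda(g)=\limsup_n\max_{b\in\mathcal W_n}|T_{n,b}(g)-\sigma(g)|$. Let $g'=(I-P)h$ with $h$ bounded. By (8), $T_{n,b}(g'-D^h)\le2\|h\|_\infty/\sqrt b$ and $\sigma(g')=\|D_1^h\|$. So $\Lambda(g')=0$ a.s. by Lemma 6. Therefore
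$$E\Lambda(g)\le C_KE\mathcal M(g-g')+\sigma(g-g')\le C_K'\|g-g'\|_* .$$
By density, $\Lambda(g)=0$ a.s.

Next use the scheme in which $A_j$ is the least power of two that is at least $\max(1,\log(j+1))$. Cauchy–Schwarz gives $\max_{n\le2^j}|S_n(g)|\le(2^jA_j)^{1/2}\mathcal M(g)$. Lemma 7 then recovers the known bound
$$S_n(g)=O\big(\sqrt{n\log\log n}\big)\quad\text{a.s.} \tag{11}$$
Finally,
$$\mathrm{BM}_{n,b}(g)=\frac n{(a-1)b}\Big(T_{n,b}(g)^2-\frac{S_{ab}(g)^2}{an}\Big).$$
Uniformly over $\mathcal W_n$, the prefactor tends to $1$ and the subtracted term is $O(\log\log n/a)=o(1)$. So the conclusion holds on every path on which $\Lambda(g)=0$ and (11) hold.

**Other initial laws.** For a positive Harris chain, the Cesàro averages of the laws of $X_i$ converge to $\pi$ in total variation [11, Chapter 13].

The event $F$ that $\Lambda(g)>0$ or (11) fails is unchanged by altering finitely many $X_t$. So for each $i$ it has the form $\{(X_i,X_{i+1},\dots)\in F_i\}$. By the stationary case, the set $Z=\bigcup_i\{x:\Pr_x(F_i)>0\}$ is $\pi$-null. Under any initial law, $\Pr(F)\le\Pr(X_i\in Z)$ for all $i$. Averaging over $i$ gives $\Pr(F)=0$. This proves Theorem 1, and also (11), for every initial law. ∎

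The CLT also extends to every initial law. Shift the chain by an independent uniform time in $\{1,\dots,L\}$. This changes $S_n(g)$ by $o(\sqrt n)$ a.s., because the strong law for $g^2$ gives $g(X_n)=o(\sqrt n)$. For large $L$, the shifted initial law is arbitrarily close to $\pi$ in total variation.

## 5. Proof of Theorem 2

### Part (a)

Assume $\pi g=0$ and write $S_n=S_n(g)$.

*Step 1: for each $\lambda\ne0$, the function $x\mapsto E_xe^{i\lambda S_n/\sqrt n}$ tends to $0$ in $L^2(\pi)$.* A related energy estimate for characteristic functions appears in [4].

Put $s=\lambda/\sqrt n$, $\chi_0=1$, $\chi_{t+1}=e^{isg}P\chi_t$ and $\mu_t=\pi\chi_t$. Then $|\chi_t|\le1$, and the function in question is $P\chi_n$. The numbers
$$\epsilon_t=\langle\chi_t,(I-P^2)\chi_t\rangle=\|\chi_t\|^2-\|\chi_{t+1}\|^2$$
are nonnegative and sum to at most $1$.

We have $\|\chi_t-P^{2L}\chi_t\|\le L\sqrt{\epsilon_t}$. By aperiodicity, $\sup_{|\chi|\le1}\|P^{2L}\chi-\pi\chi\|\to0$ as $L\to\infty$. Hence
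$$\frac1n\sum_{t=0}^n\|\chi_t-\mu_t\|\to0. \tag{12}$$

Let $h$ be real, bounded and centered, and put $\psi=(I+P)h$. Start from the identity
$$(1-e^{-isg})\chi_{t+1}=(\chi_{t+1}-\chi_t)+(I-P)\chi_t .$$
Multiply by $\bar\mu_{t+1}\psi/\sqrt n$, integrate against $\pi$, and sum over $0\le t<n$. We estimate the three resulting terms.

- Since $(1-e^{-isg})/s\to ig$ in $L^1$, (12) shows that the left side is $i\lambda\langle g,\psi\rangle\,n^{-1}\sum_{t=1}^n|\mu_t|^2+o(1)$.
- We have $|\mu_{t+1}-\mu_t|\le|s|\|g\|$ and $|\pi(\psi\chi_t)|\le\|\psi\|\|\chi_t-\mu_t\|$. Summation by parts and (12) show that the first term on the right is $o(1)$.
- By reversibility and Cauchy–Schwarz, $|\pi(\psi(I-P)\chi_t)|\le\langle h,(I-P^2)h\rangle^{1/2}\sqrt{\epsilon_t}$. So the last term has modulus at most $\langle h,(I-P^2)h\rangle^{1/2}$.

It follows that
$$|\lambda|\,|\langle g,(I+P)h\rangle|\,\limsup_n\frac1n\sum_{t=1}^n|\mu_t|^2\le\langle h,(I-P^2)h\rangle^{1/2}.$$
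By continuity this holds for all real centered $h\in L^2$. For $h=h_\epsilon$ from (9), both inner products equal $\int_{x\le1-\epsilon}\frac{1+x}{1-x}\rho(dx)$, which tends to $\infty$ as $\epsilon\downarrow0$. So the limsup is zero. Since $\|\chi_t\|$ is nonincreasing in $t$, (12) now gives $\|\chi_n\|\to0$.

*Step 2: anticoncentration.* Put $\kappa_n(x;K)=\sup_y\Pr_x(|S_n-y|<K\sqrt n)$. Esseen's concentration inequality states that
$$\kappa_n(x;K)\le C_K\int_{-1}^1\big|E_xe^{i\lambda S_n/\sqrt n}\big|\,d\lambda .$$
By Step 1, $\kappa_n(\cdot\,;K)\to0$ in $L^1(\pi)$. For $n\ge L$, the Markov property gives $\kappa_{n+L}(\cdot\,;K)\le P^L\kappa_n(\cdot\,;2K)$. Thus $\limsup_n\kappa_n(x;K)\le\|P^L(x,\cdot)-\pi\|_{TV}$ for every $L$. Hence $\kappa_n(x;K)\to0$ for every $x$.

*Step 3: divergence.* Fix $K$ and $0<\delta\le1/100$. Choose $r_0$ so that
$$\Gamma=\{x:\kappa_r(x;K)\le\delta\text{ for all }r\ge r_0\}$$
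has $\pi(\Gamma)\ge1-\delta$. Let $b\ge2r_0$ and $a\ge8$. Call batch $i\ge2$ *visited* if the chain is in $\Gamma$ at one of its first $\lfloor b/2\rfloor$ indices. Call it *tied* if $|Y_i-Y_{i-1}|<K\sqrt{b/2}$.

By the strong Markov property at the first visit, a batch is both visited and tied with conditional probability at most $\delta$, given the preceding batches. So the probability of at least $a/4$ such batches is at most $(2\delta^{1/4})^a$.

By the ergodic theorem, a.s. for large $n$ at most $2\delta n$ of the first $n$ states lie outside $\Gamma$. Then at most $12\delta a$ batches are unvisited, simultaneously for all $b$. Outside the exceptional event above, at least $a/2$ batches are therefore not tied, and
$$\mathrm{BM}_{n,b}(g)\ge\frac1{4ab}\sum_{i=2}^a(Y_i-Y_{i-1})^2\ge K^2/16 .$$
Since $K$ is arbitrary, this proves divergence in probability.

For almost sure divergence, fix $c>0$. Choose $\delta$ so small that $(2\delta^{1/4})^a\le n^{-3}$ whenever $a\ge c\log n$. Take a union bound over these $b\le n$ and apply the Borel–Cantelli lemma. Then let $K\to\infty$ and $c\to0$ along sequences. ∎

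### Part (b)

Sufficiency follows from Theorem 1. For necessity, note that $\mathrm{BM}_{n,b}$ has the law of $\chi^2_{a-1}/(a-1)$. So we may assume $n/\beta_n\to\infty$.

Put $A_j=2^j/\beta_{2^j}$. If the third condition in (B) fails, then $A_j\le c\log j$ infinitely often, for some $c$. Since $A_j$ is nondecreasing, $\sum_je^{-\epsilon A_j}=\infty$ for every $\epsilon<1/c$.

At $n=2^j$, consider the batches contained in $(0,2^{j-1}]$ and those contained in $(2^{j-1},2^j]$. Let $U_j$ and $U'_j$ be the sums of squared deviations of $Y_i/\sqrt b$ from the group mean in these two groups. Each is chi-squared with $(\frac12+o(1))A_j$ degrees of freedom. The variable $U_j'$ is independent of $X_1,\dots,X_{2^{j-1}}$, and $(a-1)\mathrm{BM}\ge U_j+U'_j$.

Fix a small $x>0$. The events $F_j=\{U_j\ge(1-x)A_j/2\}$ have probability tending to $1$. By Cramér's theorem, for large $j$,
$$p_j:=\Pr\big(U_j'\ge(1+3x)A_j/2\big)\ge e^{-Cx^2A_j}.$$
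So $\sum p_j=\infty$ if $x$ is small enough. The ratio $\sum_{j\le r}p_j1_{F_j}/\sum_{j\le r}p_j$ tends to $1$ in probability, so $\sum p_j1_{F_j}=\infty$ a.s. Lévy's conditional Borel–Cantelli lemma gives $\limsup_n\mathrm{BM}_{n,\lfloor\beta_n\rfloor}\ge1+x$ a.s. ∎

## 6. Proof of Theorem 3

**Lemma 8 (estimated functions).** Let $g$ be admissible and $b_n$ regular. Suppose random functions $\hat g_n$ satisfy $|\hat g_n-g|\le\epsilon_nF$ for large $n$, where $F\in L^2(\pi)$ and $\epsilon_n=O(\sqrt{\log\log n/n})$ a.s. Then $\mathrm{BM}_{n,b_n}(\hat g_n)\to\sigma^2(g)$ a.s. The same holds for vectors.

*Proof.* The map $g\mapsto\mathrm{BM}_{n,b}(g)^{1/2}$ is a seminorm. By Cauchy–Schwarz, the ergodic theorem and (B),
$$\mathrm{BM}_{n,b_n}(\hat g_n-g)\le3b_n\epsilon_n^2\cdot\frac1n\sum_{t=1}^nF(X_t)^2\to0\quad\text{a.s.}$$
Apply Theorem 1, and polarize for vectors. ∎

**Part (a).** The function $\ell$ is concave. Since $p^0_r=\alpha_r\pi_r/\sum_s\alpha_s\pi_s$, we have $\sum_l\alpha_l\pi_lp^0=\alpha$. Therefore
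$$\nabla\ell(\zeta^0)=-\sum_l\alpha_l(\tilde{\mathbb P}_l-\pi_l)p^0\to0\quad\text{a.s.}$$
The matrix $-\nabla^2\ell(\zeta)=\sum_l\alpha_l\tilde{\mathbb P}_l(\operatorname{diag}p-pp^\top)$ annihilates $\mathbf 1$. It is Lipschitz in $\zeta$ with a deterministic constant, and at $\zeta^0$ it converges a.s. to $H$. The identity
$$z^\top(\operatorname{diag}p-pp^\top)z=\sum_{r<s}p_rp_s(z_r-z_s)^2$$
and connectedness show that $H$ is positive definite on $\mathbf 1^\perp$.

Thus $\ell$ is eventually uniformly strongly concave in a fixed neighborhood of $\zeta^0$ in $\mathbf 1^\perp$. It follows that $\hat\zeta$ eventually exists, is unique, and tends to $\zeta^0$. Hence $\hat H^\dagger\to H^\dagger$ and $\hat J\to J$. Expanding $\nabla\ell(\hat\zeta)=0$ and $G$ gives, a.s.,
$$\hat d-d=-(J+o(1))\sum_l\alpha_l(\tilde{\mathbb P}_l-\pi_l)p^0. \tag{13}$$
The CLT follows from the one-chain CLTs, the Cramér–Wold device and independence.

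The same expansion and (11) give
$$|\hat\zeta-\zeta^0|+|\hat d-d|=O\big(\sqrt{\log\log N/N}\big)\quad\text{a.s.} \tag{14}$$
Since $|p(\cdot,\hat\zeta)-p^0|\le C|\hat\zeta-\zeta^0|$, Lemma 8 gives $\hat V\to V$ a.s.

**Part (b).** For $z$ near $d$, direct differentiation shows that $u_z$ and its first two $z$-derivatives are bounded by $Cu_d$, uniformly in $x$. Moreover $\sum_l\omega_l\pi_l(hu_d)=\theta\,\pi_*h$ for $h\in L^1(\pi_*)$. Taylor's theorem and the ergodic theorem therefore give $\hat\theta\to\theta$, $\hat\eta\to\eta$ and $\hat c\to c$ a.s. They also give
$$\Delta=(1+o(1))\Big[\sum_l\omega_l(\mathbb P_l-\pi_l)(\varphi u_d)+(c+o(1))^\top(\hat d-d)\Big]\quad\text{a.s.} \tag{15}$$
For $\hat\eta$, this uses the identity $\hat\eta-\eta=(\theta/\hat\theta)\mathbb A(\varphi u_{\hat d})$. The CLT follows from (15), part (a) and independence.

Since $n=O(N)$, (11), (14) and (15) show that $\epsilon_n:=|\hat d-d|+|\Delta|$ is $O(\sqrt{\log\log n/n})$ a.s. In the case of $\hat\theta$, we have $|u_{\hat d}-u_d|\le C\epsilon_nu_d$. In the case of $\hat\eta$,
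$$\big|(\hat\theta/\theta)\hat\varphi u_{\hat d}-\varphi u_d\big|\le C\epsilon_n(1+|\varphi|)u_d .$$
Both envelopes lie in $L^2(\pi_l)$, and $\hat\theta/\theta\to1$. Lemma 8 gives $\mathrm{BM}_l(\hat\varphi u_{\hat d})\to\sigma_l^2(\varphi u_d)$ a.s. Hence $\hat\tau^2\to\tau^2$ a.s.

**Part (c).** The expansions (13) and (15) did not use independence between the stages. When the samples coincide, they give
$$\Delta=\sum_l(\mathbb P_l-\pi_l)\psi_l+o_P(n^{-1/2}).$$
Each $\psi_l$ is admissible for chain $l$, and the $k$ chains are independent. This proves the CLT.

By Lemma 8 and the bounds above, the batch means matrix of the vector $(\hat\varphi u_{\hat d},\,p(\cdot,\hat\zeta))$ converges a.s. to the asymptotic covariance matrix of $(\varphi u_d,\,p^0)$. The coefficients defining $\hat\psi_l$ also converge a.s. Hence $\mathrm{BM}_l(\hat\psi_l)\to\sigma_l^2(\psi_l)$ a.s. ∎
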